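# Multi-layer State Evolution Under Convolutional Design of Arbitrary Signal and Filter Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** State evolution predicts the performance of multi-layer approximate message passing (ML-AMP) in signal recovery with a generative prior. For random convolutional layers it was proved by Daniels, Gerbelot, Krzakala and Zdeborová, with Gaussian filters and with the signal size $q$ and filter size $k$ fixed as the number $N$ of channels grows. We remove these restrictions. For smooth nonlinearities, state evolution holds with error $O(N^{-1/2})$ uniformly over all $q$ and $k$, for independent filter weights with bounded moments of every order. The rate is optimal for every $q$ and $k$. For Lipschitz nonlinearities and sub-Gaussian weights, convergence holds for every $q$ provided $\log k=O(N)$. In the same range we prove the equivalence of convolutional and dense layers for Vector AMP, which had been observed numerically. The main proof is a cavity argument on whole channels and uses no bound on the operator norm.

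## 1 Introduction

Many inverse problems ask for a signal $x$ from an observation $h^{(0)}$ produced by alternating linear maps and coordinatewise nonlinearities:
$$h^{(L)}=x,\qquad z^{(l)}=W^{(l)}h^{(l)},\qquad h^{(l-1)}=\varphi^{(l)}(z^{(l)},\zeta^{(l)}).\tag{1}$$
Here $W^{(l)}\in\mathbb R^{n_{l-1}\times n_l}$ is known and $\zeta^{(l)}$ is noise. The ML-AMP algorithm [Manoel et al., 2017] estimates the hidden layers. With dense Gaussian matrices, its iterates are described by a low-dimensional recursion called state evolution.

Generative priors are usually convolutional. A layer then maps $P$ input channels to $D$ output channels, each holding $q$ values, through filters with $k$ weights. Each weight occurs $q$ times in the matrix. Daniels et al. [2022, Theorem 4.2] proved that the dense state evolution survives this dependence when the filters are i.i.d. Gaussian, $D,P\to\infty$, and $q,k$ are fixed. Their proof produces an AMP iteration with $q$ columns, so it needs bounded $q$. Their simulations nevertheless agree with the prediction at $q=P=1024$, and in image generators $q$ often exceeds the number of channels.

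We show that the number of channels alone controls the accuracy of state evolution. Our contributions are as follows.

1. For smooth nonlinearities we prove state evolution with error $CN^{-1/2}$, where $C$ does not depend on $q$ or $k$ (Theorem 4.2 and Corollary 4.4). The order is sharp, and $N\to\infty$ is necessary (Proposition 4.5).
2. The theorem applies to general first-order iterations, and to any pattern of weight sharing between two channels in which no weight occurs twice in a row or column. It allows non-Gaussian weights, unequal variances, strides, zero padding, and arbitrary dependence of the signal within a channel.
3. For Lipschitz nonlinearities we prove convergence for all $q$ and all $k\le e^{CN}$ (Theorem 4.3).
4. We settle two points raised by Daniels et al. The equivalence with dense layers extends to Vector AMP (Corollary 4.6), as the experiments in their Appendix C.2 suggested. It also holds for non-isotropic filters, for which their Appendix D expected it to fail.

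## 2 Related Work

Rigorous state evolution began with Gaussian conditioning [Bolthausen, 2014; Bayati and Montanari, 2011]. Its extension to graphs of matrices [Gerbelot and Berthier, 2023] underlies the theorem of Daniels et al. [2022], which is the closest earlier result.

A convolutional network with fixed $q,k$ is also a tensor program [Yang, 2019, 2020]. In that regime, non-Gaussian weights with smooth nonlinearities are covered by Golikov and Yang [2022]; see Bassetti and De Palma [2026] for the forward pass. Agazzi et al. [2026] obtain the rate $N^{-1/2}$ for Gaussian programs without transposes, with a constant that depends on the program. AMP needs transposes, and its program grows with $q$ and $k$. For bounded $k$, each coordinate of an iterate depends only on a bounded window, but this simplification is lost when $k$ grows.

For matrices with independent entries, Bao et al. [2023] and Han [2024] give non-asymptotic results with variance profiles. Han's state evolution error for general first-order methods after $t$ steps is $(C\log n)^{ct^5}n^{-1/c^t}$. The case $q=1$ of our theorem gives $C_tn^{-1/2}$, although we assume more smoothness and do not track $t$. Dandi et al. [2026] make the dynamical cavity method rigorous, and Dwivedi and Kim [2026] weaken the moment assumptions. Universality is also known for invariant and semi-random ensembles [Wang et al., 2022; Dudeja et al., 2022], and under conditions on the traffic distribution [Gorini et al., 2026]. We know of no application of these results to convolutional layers of growing size.

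Our proof borrows several ideas. The self-avoiding cavity iteration is that of Chen and Tang [2020], with channels in place of coordinates. Moment bounds on derivatives with respect to the weights appear in Chen and Lam [2021] and Golikov and Yang [2022]. Lemma A.4 is a form of fluctuation averaging [Erdős et al., 2013]. The change of variables from first-order methods to AMP is from Celentano et al. [2020], and the regression form of the memory term is from Yang [2020]. Reducing spectral functions to polynomials is standard in the universality papers above. The new ingredient is a scale of norms, weighted by cycle ranks, in which the cavity errors are small and multiplication by the matrix is bounded, uniformly in $q$ and $k$.

## 3 Definition of the problem

### 3.1 Convolutional and Weight-shared Matrices

**Definition 3.1 (Convolutional layer).** Index the positions in a channel by a discrete torus of fixed dimension with $q$ points. Let $\mathcal K$ be a box of $k\le q$ points in this torus. A multi-channel convolutional (MCC) layer is the $Dq\times Pq$ matrix given by
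$$(W^{(l)}x)_{i,g}=\sum_{j=1}^P\sum_{s\in\mathcal K}w_{ijs}\,x_{j,g+s},$$
where the weights are independent and centered, $\mathbb E w_{ijs}^2=c_s/P$, and $\sum_sc_s=1$. A dense layer of the same shape has independent centered entries of variance $1/(Pq)$.

The ensemble of Daniels et al. is the one-dimensional Gaussian case with $c_s=1/k$. We work with a larger class.

**Definition 3.2 (Weight-shared matrix).** Let $\Omega$ be a finite set of *sites*, partitioned into *channels* $\Omega_1,\dots,\Omega_N$. A *tap* $a$ consists of two distinct channels, a nonempty partial matching between their sites, and a random weight $w_a$ of variance $\sigma_a^2$. Let $\Pi_a$ be the symmetric adjacency matrix of the matching. Distinct taps have edge-disjoint matchings. The matrix and its variance profile are
$$W=\sum_aw_a\Pi_a,\qquad S=\sum_a\sigma_a^2\Pi_a .$$

For model (1), let $\Omega$ consist of the coordinates of all $L+1$ layers, and place the $W^{(l)}$ and their transposes in the off-diagonal blocks of $W$. Each filter weight is one tap, and so is each entry of a dense layer. Strided and zero-padded layers are submatrices of MCC layers, so they and their transposes also fit Definition 3.2.

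### 3.2 Size Regime

An *MCC network* is a model (1) with a fixed number of independent MCC or dense layers, fixed aspect ratios $\beta_l=n_{l-1}/n_l$, and fixed ratios between the signal sizes $q_l$. If $q_l\ne q_{l+1}$, the channels of layer $l$ are taken to be blocks of $\operatorname{lcm}(q_l,q_{l+1})$ consecutive coordinates. All channel counts are then proportional to $N$. The signal and filter sizes may depend on $N$ in any way.

### 3.3 Multi-layer AMP

Given scalar denoisers $G_t^{(l)},H_t^{(l)}$, ML-AMP computes, for $t\ge1$ and $l=1,\dots,L$,
$$\begin{aligned}
\omega^{(l)}_t&=W^{(l)}\hat h^{(l)}_t-V^{(l)}_tg^{(l)}_{t-1},& g^{(l)}_t&=G^{(l)}_t(B^{(l-1)}_t,\omega^{(l)}_t),\\
B^{(l)}_t&=W^{(l)\top}g^{(l)}_t+A^{(l)}_t\hat h^{(l)}_t,&\hat h^{(l)}_{t+1}&=H^{(l)}_t(B^{(l)}_t,\omega^{(l+1)}_t).
\end{aligned}\tag{2}$$
Here $B_t^{(0)}=h^{(0)}$, $g_0^{(l)}=0$, and $H^{(L)}_t$ has no second argument.

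Let $\theta_u$ be a vector of fixed dimension holding the signal, noise and initialization at site $u$. Performing one matrix product at a time turns (1) and (2) into a *first-order iteration*
$$y^{t+1}=WF_t(\theta,y^{\le t}),\qquad F_t(\theta,y^{\le t})_u=F_{t,u}(\theta_u,y_u^1,\dots,y_u^t),\qquad t\ge0.\tag{3}$$

## 4 Main result

Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. A family of measurable functions $h_u(\theta,y)$ is *smooth* if each is $C^\infty$ in $y$ and
$$|\partial_y^\gamma h_u(\theta,y)|\le C_\gamma(1+|\theta|+|y|)^{C_\gamma}$$
for all $u$ and all multi-indices $\gamma\ge0$. We make the following assumptions, with constants $\Lambda$ and $(\mu_p)_{p\ge1}$.

- **(A1)** The weights are independent and centered, and $\|w_a\|_p\le\mu_p\sigma_a$ for all $p$.
- **(A2)** For all $u,j$, we have $\sum_{v\in\Omega_j}S_{uv}\le\Lambda/N$ and $|\Omega_j|\le\Lambda|\Omega|/N$.
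- **(A3)** The $N$ blocks $(\theta_u)_{u\in\Omega_j}$ are independent of each other and of the weights, and $\|\theta_u\|_p\le\mu_p$ for all $p$.
- **(A4)** Each $F_t$ is a smooth family.

An MCC network satisfies (A2) with $\Lambda$ independent of $q$ and $k$.

**Definition 4.1 (State Evolution).** At each site $u$, define recursively a centered Gaussian sequence $Z_u$, independent of $\theta_u$, and variables $Y_u^t$ and $M_u^t=F_{t,u}(\theta_u,Y_u^{\le t})$ by
$$\mathbb E Z_u^{s+1}Z_u^{t+1}=\sum_vS_{uv}\,\mathbb E M_v^sM_v^t,\qquad
Y_u^{t+1}=Z_u^{t+1}+\sum_{r=1}^tb_u^{t,r}M_u^{r-1}.\tag{4}$$
Here $b_u^{t,r}=\sum_vS_{uv}d_v^{t,r}$, and $\sum_rd_v^{t,r}Z_v^r$ is the $L^2$ projection of $M_v^t$ on the span of $Z_v^1,\dots,Z_v^t$.

The choice of regression coefficients $d_v^{t,r}$ does not matter. Indeed, if $\sum_re_rZ_v^r=0$ almost surely, then (4) gives $\sum_re_rM_u^{r-1}=0$ almost surely whenever $S_{uv}>0$. Under (A4), Gaussian integration by parts lets us take $d_v^{t,r}=\mathbb E[\partial M_v^t/\partial Z_v^r]$. The recursion depends on the matrix only through $S$.

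**Theorem 4.2.** Assume (A1)–(A4). For a smooth family $\psi$ and $T\ge1$, put
$$\Delta_u=\psi_u(\theta_u,y_u^{\le T})-\mathbb E\psi_u(\theta_u,Y_u^{\le T}).$$
Then, for every $p\ge1$,
$$\Big\|\frac1{|\Omega|}\sum_u\Delta_u\Big\|_p+\max_u|\mathbb E\Delta_u|\le\frac{C}{\sqrt N}.\tag{5}$$
The constant depends only on $T$, $p$, $\Lambda$, the moment bounds, the dimension of $\theta_u$ and the smoothness constants. In particular, it does not depend on the channel sizes or on the number of taps.

The same bound holds with data-driven coefficients. That is, $F_t$ may be jointly smooth in $y_u^{\le t}$ and further arguments $c_u^{\le t}$, where
$$c^{t+1}=Q_t\Phi_t(\theta,y^{\le t},c^{\le t}).$$
Here $\Phi_t$ is a smooth family, and $Q_t$ is either the entrywise square $W\circ W$ or a deterministic matrix with $\sum_{v\in\Omega_j}|(Q_t)_{uv}|\le\Lambda/N$. In Definition 4.1 one then replaces $c^{t+1}$ by $\bar c^{t+1}=(\mathbb EQ_t)\,\mathbb E\Phi_t(\theta,Y^{\le t},\bar c^{\le t})$.

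Smoothness can be relaxed at the cost of the rate.

**Theorem 4.3.** Let $N\to\infty$ under (A1)–(A3) with fixed constants, and suppose $\mathbb P(\|W\|_{\rm op}\le K)\to1$ for some $K$. Let each $F_{t,u}(\theta,\cdot)$ be $\Lambda$-Lipschitz, let $|F_{t,u}(\theta,0)|+|\psi_u(\theta,0)|\le\Lambda(1+|\theta|)^\Lambda$, and let
$$|\psi_u(\theta,y)-\psi_u(\theta,y')|\le\Lambda(1+|\theta|+|y|+|y'|)^{\mathfrak p-1}|y-y'|.$$
If $\mathfrak p=2$, then $|\Omega|^{-1}\sum_u\Delta_u\to0$ in probability. If the channel sizes are bounded, this holds for every $\mathfrak p$.

The norm hypothesis holds for every MCC network with $\log k=O(N)$ and uniformly sub-Gaussian $w_a/\sigma_a$, whatever the value of $q$.

The proof of Daniels et al. proceeds through Lipschitz update functions. Under that regularity, their setting is the Gaussian, bounded-$q$ case of Theorem 4.3.

For ML-AMP, (4) becomes a scalar recursion. We use a bar for the scalar random variable representing a vector. The variables $\bar h,\bar g,\bar{\hat h}$ are obtained from the prior, the initialization and the coordinatewise maps in (1) and (2). The matrix products are replaced by
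$$\begin{aligned}
(\bar z^{(l)},\bar\omega_t^{(l)})&\sim\mathcal N\Big(0,\ \mathbb E\big[(\bar h^{(l)},\bar{\hat h}{}_t^{(l)})^{\otimes2}\big]\Big),\\
\bar B_t^{(l)}&=\hat m_t^{(l)}\bar h^{(l)}+\mathcal N\big(0,\ \beta_l\,\mathbb E(\bar g_t^{(l)})^2\big).
\end{aligned}\tag{6}$$
The Gaussians in the two lines are independent of each other and of $\theta$. The coefficients are
$$V^{(l)}_{t+1}=\mathbb E\,\partial_BH_t^{(l)},\qquad A_t^{(l)}=-\beta_l\,\mathbb E\,\partial_\omega G_t^{(l)},\qquad\hat m_t^{(l)}=\beta_l\,\mathbb E\frac{\partial\bar g_t^{(l)}}{\partial\bar z^{(l)}}.\tag{7}$$
The last derivative acts through $\bar h^{(l-1)}$ inside $\bar B_t^{(l-1)}$. For Lipschitz functions, the expected derivatives stand for the regression coefficients of Definition 4.1.

**Corollary 4.4 (ML-AMP).** Consider an MCC network satisfying (A1) and (A3), in which the law of $\theta_u$ depends only on the layer of $u$. Run (2) with the coefficients (7). Then the empirical averages of test functions of $(z^{(l)},\omega_t^{(l)})$, and of $(h^{(l)},B_t^{(l)},\hat h_{t+1}^{(l)})$, are given by (6):

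(a) with $L^p$ error at most $CN^{-1/2}$, uniformly in $q$ and $k$, if the activations, denoisers and test functions are smooth;

(b) in probability as $N\to\infty$, if the activations and denoisers are Lipschitz, and the network and test functions are as in Theorem 4.3.

Equations (6) and (7) contain neither $q$, $k$, $(c_s)$ nor the law of the weights. They are therefore the equations of the dense Gaussian network, and the Bayes-optimal simplification of Manoel et al. [2017] applies to them unchanged.

**Proposition 4.5 (Sharpness).** For every $q$ and $k$, the order $N^{-1/2}$ in Corollary 4.4(a) is attained. If the number of channels stays bounded, state evolution fails in general, however large $q$ and $k$ are.

*Proof.* Take one Gaussian MCC layer and $\hat h_1=\mathbf 1$. The empirical mean of $\omega_1$ is $D^{-1}\sum_{i,j,s}w_{ijs}$, whose law is $\mathcal N(0,1/D)$. State evolution predicts $0$. ∎

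Vector AMP (VAMP) also applies resolvents of $W^{(l)\top}W^{(l)}$. Let $\mathbf W_l$ be the symmetric part of $W$ consisting of the blocks $W^{(l)}$ and $W^{(l)\top}$.

**Corollary 4.6 (VAMP).** Take a network as in Corollary 4.4, with uniformly sub-Gaussian $w_a/\sigma_a$ and $\log k=O(N)$. Consider
$$y^{t+1}=\chi_t(\mathbf W_{l_t})F_t(\theta,y^{\le t}),$$
where each $\chi_t:\mathbb R\to\mathbb R$ is continuous. Let $F_{t,u}$ and $\psi_u$ depend on $u$ only through its layer, and satisfy the conditions of Theorem 4.3 with $\mathfrak p=2$. Then $|\Omega|^{-1}\sum_u\psi_u(\theta_u,y_u^{\le T})$ and $|\Omega|^{-1}\operatorname{tr}\chi_t(\mathbf W_{l_t})$ converge in probability to the same constants as for the dense Gaussian network.

Thus the VAMP state evolutions for dense Gaussian layers [Rangan et al., 2019; Pandit et al., 2019] transfer to convolutional layers.

### 4.1 Proof Sketch

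We compare (3) with a cavity iteration, in which the input to channel $i$ is computed after deleting channel $i$. Each cavity coordinate is a conditionally independent sum, and hence nearly Gaussian. Restoring channel $i$ creates a feedback through each other channel $j$. To first order this is $W_{ij}\operatorname{diag}(f')W_{ji}$, where $W_{ij}$ is a block of $W$. Its mean is diagonal by the following lemma, which explains why weight sharing does not change the memory term.

**Lemma 4.7 (Diagonal feedback).** For all sites $u,v,u'$, we have $\mathbb E\,W_{uv}W_{vu'}=S_{uv}\mathbf 1\{u=u'\}$.

*Proof.* The left side is $\sum_a\sigma_a^2\Pi_a(u,v)\Pi_a(v,u')$, and $v$ has at most one partner in each matching. ∎

The cavity iteration therefore solves (3) up to errors of order $N^{-1/2}$. The remaining difficulty is to propagate these errors. They depend on $W$, and $\|W\|_{\rm op}$ is unbounded when $k$ is unrestricted. We control each error together with all its derivatives in the weights, allowing a loss of $N^{1/2}$ for each independent cycle that the differentiated taps form among the channels. Multiplication by $W$ preserves such bounds, because closing a cycle restricts the summation to a fraction $O(1/N)$ of a row's variance. The details are in Appendix A.

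## 5 Examples

**Sparse compressive sensing.** Take $L=1$, additive Gaussian noise of variance $\delta>0$, and the prior $\rho\,\mathcal N(0,1)+(1-\rho)\delta_0$. This is the experiment in Figure 1 of Daniels et al. The Bayes-optimal output denoiser is linear, and the input denoiser is smooth:
$$H(B)=\frac{B}{1+A}\Big(1+\frac{1-\rho}{\rho}\sqrt{1+A}\;e^{-B^2/(2+2A)}\Big)^{-1}.$$
Start from $\hat h_1=0$. For all $k\le q$, Corollary 4.4(a) places the mean squared error at step $t$ within $C_{t,p}P^{-1/2}$ of $E_t$ in $L^p$, where
$$E_1=\rho,\qquad E_{t+1}=\operatorname{mmse}\big(\beta/(\delta+E_t)\big).$$
Here $\operatorname{mmse}(A)$ is the Bayes error for estimating $X$ from $\sqrt A\,X+\mathcal N(0,1)$.

**Zero padding.** Consider a one-dimensional zero-padded convolution with $q+k-1$ output positions. Summed over channels, its variance profile is a band matrix. Its state evolution is therefore that of a spatially coupled matrix with independent blocks and the same profile, the type of design studied by Donoho et al. [2013], although it uses only $k$ distinct blocks.

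## 6 Discussion and Future Work

For smooth iterations, state evolution is accurate to order $N^{-1/2}$ at every signal and filter size, and in general no better. Some limitations remain. The number of iterations is fixed. Regularity of the denoisers is a hypothesis, which must be checked for each Bayes-optimal model. We do not know whether the condition $\log k=O(N)$ is needed for Lipschitz nonlinearities.

Two regimes call for different equations. With correlated filter weights, Lemma 4.7 fails. With boundedly many channels, Proposition 4.5 shows that any general limiting description must be random.

## A Proof of the main theorem

### A.1 Notations and definitions

All random variables in this appendix are functions $X(w,\theta)$ that are smooth in $w$, with derivatives of polynomial growth. We may therefore differentiate under expectations.

The *variables at channel $j$* are $(\theta_u)_{u\in\Omega_j}$ and the weights of the taps incident to $j$. The operator $\mathbb E_j$ integrates these variables. The operator $\mathbb E_{ij}$ integrates only the weights of the taps between $i$ and $j$.

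A multiset $\alpha$ of taps defines a derivative $\partial^\alpha$ in the weights, and a multigraph on the channels with one edge per element. Let $\operatorname{ch}(\alpha)$ be the set of channels it touches. For a set $J$ of channels, glue all vertices of $J$ into one. Let $\kappa_J(\alpha)$ be the cycle rank of the resulting multigraph, that is, $|\alpha|$ minus the number of edges in a spanning forest. Write $\kappa=\kappa_\emptyset$, and note that $\kappa_{\{i\}}=\kappa$. We have
$$\kappa_J(\alpha)+\kappa_J(\alpha')\le\kappa_J(\alpha+\alpha'),\tag{8}$$
$$\kappa_J(\alpha)\le\kappa_{J\cup\{j\}}(\alpha)\le\kappa_J(\alpha)+\mathbf 1\{j\in\operatorname{ch}(\alpha)\}.\tag{9}$$
The first holds because the size of a spanning forest is subadditive. The second holds because gluing two vertices raises the cycle rank by one if they are distinct and connected, and otherwise leaves it unchanged.

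**Definition A.1.** Write $X\prec_J\varepsilon$ if for every $r\ge1$ there is $C_r$ such that
$$\|(\partial^\alpha X)(\lambda w,\theta)\|_r\le C_r\,\varepsilon\,N^{\kappa_J(\alpha)/2}$$
for all $|\alpha|\le r$ and all $\lambda=(\lambda_a)$ with entries in $[0,1]$, at most $r$ of which differ from $1$. Here $\lambda w=(\lambda_aw_a)_a$. We omit $J$ when $|J|\le1$.

Constants may depend on the quantities listed in Theorem 4.2, and on the cardinalities of the channel sets $J$ and $I$ that appear below. They are uniform in all other indices and parameters.

**Lemma A.2.**

(a) The relation $X\prec_J\varepsilon$ is preserved by enlarging $J$ and by applying $\mathbb E_j$ or $\mathbb E_{ij}$.

(b) If $X\prec_J\varepsilon$ and $X'\prec_J\varepsilon'$, then $XX'\prec_J\varepsilon\varepsilon'$.

(c) Let $h=h_u(\theta_u,\cdot)$ come from a smooth family. Let $X,X'\prec_J1$ be vectors with $X-X'\prec_J\varepsilon$. Then
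$$h(X)\prec_J1,\qquad h(X)-h(X')\prec_J\varepsilon,\qquad h(X)-h(X')-\nabla h(X')\cdot(X-X')\prec_J\varepsilon^2.$$

(d) If $X_j\prec_{J\cup\{j\}}\varepsilon$ for every $j$, then $\sum_jX_j\prec_JN\varepsilon$.

*Proof.* Part (a) follows from (9) and Jensen's inequality; derivatives in integrated variables vanish. Part (b) follows from the Leibniz rule, Hölder's inequality and (8). The chain rule gives the first claim of (c) in the same way, and Taylor's formula with integral remainder gives the other two. In (d), by (9), only the at most $2r$ indices $j\in\operatorname{ch}(\alpha)$ can incur an extra factor, and that factor is $N^{1/2}$. ∎

### A.2 Multiplication by a weight-shared matrix

In the next lemma, the $X_v$ need not be independent of $W$.

**Lemma A.3.** Let $u\in\Omega_i$.

(a) If $i,j\in J$ and $X_v\prec_J\varepsilon$ for $v\in\Omega_j$, then
$$\sum_{v\in\Omega_j}W_{uv}X_v\prec_JN^{-1/2}\varepsilon,\qquad\sum_{v\in\Omega_j}W_{uv}^2X_v\prec_JN^{-1}\varepsilon.$$

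(b) If $X_v\prec\varepsilon$ for all $v$, then $(WX)_u\prec\varepsilon$.

*Proof.* We consider only taps whose matching covers $u$. For such a tap $a$, let $v_a\in\Omega_{j_a}$ be the partner of $u$, and put $X_a=X_{v_a}$. By (A2),
$$\sum_{a:\,j_a=j}\sigma_a^2\le\Lambda/N\quad\text{for each }j.\tag{10}$$

*A moment expansion.* Fix $\alpha$, $\lambda$ and an even integer $p$, and put $w'=\lambda w$. For a set $\mathcal A$ of these taps, expand
$$\mathbb E\Big(\sum_{a\in\mathcal A}w'_a(\partial^\alpha X_a)(w')\Big)^p\tag{11}$$
over tuples $(a_1,\dots,a_p)$. In a given tuple, let $n_a$ be the multiplicity of $a$, let $\mathcal B=\{a:n_a=1\}$, and put $\Psi=\prod_m\partial^\alpha X_{a_m}$.

Let $\mathsf R_b$ set the argument $w_b$ to zero. If $b\in\mathcal B$, any function that does not depend on $w_b$ is orthogonal to $\prod_mw'_{a_m}$. We may therefore replace $\Psi(w')$ by
$$\Big[\prod_{b\in\mathcal B}(1-\mathsf R_b)\Psi\Big](w')=\prod_{b\in\mathcal B}w'_b\int_{[0,1]^{\mathcal B}}(\partial^{\mathcal B}\Psi)(sw')\,ds,$$
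where $s$ scales only the coordinates in $\mathcal B$. By the Leibniz rule, Hölder's inequality and (A1), the tuple contributes at most
$$C\prod_{a:\,n_a\ge1}\sigma_a^{\max(n_a,2)}\ \max_{\mathcal B=\mathcal B_1\sqcup\dots\sqcup\mathcal B_p}\ \sup_s\ \prod_{m=1}^p\big\|(\partial^{\alpha+\mathcal B_m}X_{a_m})(sw')\big\|_{2p}.\tag{12}$$
At most $p$ further weights have been scaled, so Definition A.1 applies to these norms. There are boundedly many patterns of coincidences among $a_1,\dots,a_p$, and we sum (12) within each pattern.

*Part (a).* Take $\mathcal A=\{a:j_a=j\}$. These taps become loops when $J$ is glued, so $\kappa_J(\alpha+\mathcal B_m)=\kappa_J(\alpha)+|\mathcal B_m|$. Put $\varepsilon_\alpha=\varepsilon N^{\kappa_J(\alpha)/2}$. The product of norms in (12) is at most $C\varepsilon_\alpha^pN^{|\mathcal B|/2}$.

By (10), summing over a tap of multiplicity one gives at most $N^{1/2}\cdot\Lambda/N$. Summing over a tap of multiplicity $n\ge2$ gives at most $(\Lambda/N)^{n/2}$. Hence (11) is at most $C(\varepsilon_\alpha N^{-1/2})^p$.

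The remaining terms of $\partial^\alpha\sum_{a\in\mathcal A}w_aX_a$ are at most $|\alpha|$ terms $\partial^{\alpha-a}X_a$, with $a\in\alpha\cap\mathcal A$. Each has norm at most $C\varepsilon_\alpha N^{-1/2}$, because $a$ is a loop. This proves the first claim.

For the second claim, we differentiate $\sum_{a\in\mathcal A}w_a^2X_a$. The result is $\sum_aw_a^2\partial^\alpha X_a$ plus boundedly many terms of the forms $w_a\partial^{\alpha-a}X_a$ and $\partial^{\alpha-2a}X_a$. By (10) and the same loop count, the sum and each extra term have norm at most $C\varepsilon_\alpha/N$.

*Part (b).* Put $\varepsilon_\alpha=\varepsilon N^{\kappa(\alpha)/2}$. By part (a) with $J=\{i,j\}$ and by (9), each block $j\in\operatorname{ch}(\alpha)$ contributes at most $C\varepsilon_\alpha$ to the norm of $\partial^\alpha(WX)_u$.

For the remaining blocks, take $\mathcal A=\{a:j_a\notin\operatorname{ch}(\alpha)\}$. No tap of $\mathcal A$ lies in $\alpha$, so it suffices to bound (11). Add the edges of $\mathcal B_m$ to $\alpha$ one at a time. An edge $b$ can close a cycle only if an earlier edge of $\mathcal B_m$ has the same endpoint $j_b$. Thus
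$$\sum_m\big(\kappa(\alpha+\mathcal B_m)-\kappa(\alpha)\big)\le|\mathcal B|-|\{j_b:b\in\mathcal B\}|.$$
Now sum (12) over the taps of multiplicity one, in order. The choices with a new endpoint contribute at most $\Lambda$. The choices with a previously used endpoint contribute at most $p(\Lambda/N)N^{1/2}$. A tap of multiplicity $n\ge2$ contributes at most $\Lambda^{n/2}$. So (11) is at most $C\varepsilon_\alpha^p$. ∎

### A.3 Averaging over channels

We introduce a parameter $\tau\in[0,1]^N$, where $\tau_\ell=0$ will mean that channel $\ell$ is deleted. Let $\tau^\ell$ be $\tau$ with its $\ell$-th coordinate set to zero. For a set $I$ of channels, put $\partial_I=\prod_{\ell\in I}\partial/\partial\tau_\ell$.

**Lemma A.4.** Let $X_j(\tau)$, for $j\notin J$, be smooth in $\tau$ and satisfy the following conditions, uniformly in $\tau$.

1. For each $I$ disjoint from $J\cup\{j\}$, we have $\partial_IX_j\prec_{J\cup I\cup\{j\}}\varepsilon N^{-|I|/2}$.
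2. If $\ell\notin J\cup\{j\}$ and $\tau_\ell=0$, then $X_j(\tau)$ does not depend on the variables at $\ell$.
3. $\mathbb E_jX_j(\tau)=0$ identically.

Then $\sum_{j\notin J}X_j(\tau)\prec_JN^{1/2}\varepsilon$, uniformly in $\tau$.

*Proof.* Fix $\alpha$ and $\lambda$, and put $\varepsilon_\alpha=\varepsilon N^{\kappa_J(\alpha)/2}$. Call a channel exceptional if it is touched by $\alpha$ or by a tap with $\lambda_a\ne1$. There are boundedly many, and by (9) each contributes at most $CN^{1/2}\varepsilon_\alpha$.

For the other $j$, put $\tilde X_j=(\partial^\alpha X_j)(\lambda w)$. These variables still satisfy conditions 2 and 3. Expand an even moment $\mathbb E(\sum_j\tilde X_j)^p$ over tuples $(j_1,\dots,j_p)$, and let $U$ be the set of indices that occur exactly once. Let $\mathsf T_\ell$ set $\tau_\ell$ to zero. With $U_m=U\setminus\{j_m\}$, write
$$\tilde X_{j_m}=\sum_{I_m\subset U_m}\ \prod_{\ell\in I_m}(1-\mathsf T_\ell)\prod_{\ell\in U_m\setminus I_m}\mathsf T_\ell\ \tilde X_{j_m}.$$
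The term indexed by $I_m$ is an integral of $\partial_{I_m}\tilde X_{j_m}$ over a box of volume at most one. The channels in $I_m\cup\{j_m\}$ are not exceptional. By condition 1 and (9), the $L^p$ norm of this term is therefore at most $C\varepsilon_\alpha N^{-|I_m|/2}$.

Consider a product of such terms, one for each $m$. Suppose that some $\ell\in U$ lies in no $I_m$. Then only the factor with $j_m=\ell$ depends on the variables at $\ell$, and condition 3 shows that the product has mean zero. Every surviving product thus has $\sum_m|I_m|\ge|U|$, and the tuple contributes at most $C\varepsilon_\alpha^pN^{-|U|/2}$.

There are at most $CN^{(p+n)/2}$ tuples with $|U|=n$. The moment is therefore at most $C(N^{1/2}\varepsilon_\alpha)^p$. ∎

### A.4 The cavity iteration

Define functions of $(\theta,z)$ recursively by
$$\Upsilon_u^{t+1}=z^{t+1}+\sum_{r=1}^tb_u^{t,r}f_{r-1,u},\qquad f_{t,u}=F_{t,u}(\theta,\Upsilon_u^{\le t}).\tag{13}$$
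Evaluated at $(\theta_u,Z_u)$, they give $Y_u^{t+1}$ and $M_u^t$. We use the choice
$$b_u^{t,r}=\sum_vS_{uv}\,\mathbb E\,\partial_{z^r}f_{t,v}(\theta_v,Z_v).$$
The rows of $S$ sum to at most $\Lambda$. By induction, $f_t$ and $\Upsilon^t$ are smooth families, and the $b_u^{t,r}$ and the covariances in (4) are uniformly bounded.

For $u\in\Omega_i$, define the cavity iteration
$$m_u^t(\tau)=f_{t,u}(\theta_u,x_u^{\le t}(\tau)),\qquad x_u^{t+1}(\tau)=\sum_{j\ne i}\tau_j\sum_{v\in\Omega_j}W_{uv}\,m_v^t(\tau^i).\tag{14}$$
For a smooth family $h$, abbreviate
$$h_u(\tau)=h_u(\theta_u,x_u^{\le t}(\tau)),\qquad \langle h_u\rangle=\mathbb Eh_u(\theta_u,Z_u^{\le t}).$$
The variable $h_u(\tau)$ does not depend on $\tau_i$. By induction, if $\ell\ne i$ and $\tau_\ell=0$, it does not depend on the variables at $\ell$. This verifies condition 2 in every application of Lemma A.4 below.

**Lemma A.5.** For $u\in\Omega_i$, every smooth family $h$, every set $I$ and every $\ell\notin I$, uniformly in $\tau$,
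$$\partial_Ih_u(\tau)\prec_{I\cup\{i\}}N^{-|I|/2},\tag{15}$$
$$\partial_I\big(h_u(\tau)-h_u(\tau^\ell)\big)\prec_{I\cup\{i,\ell\}}N^{-(|I|+1)/2}.\tag{16}$$

*Proof.* Integrating (15) in $\tau_\ell$ gives (16). We prove (15) by induction on $t$. The case $t=0$ follows from (A3). By the chain rule and Lemma A.2(b,c), it suffices to prove (15) for $x_u^{t+1}$. We may assume $i\notin I$. For $v\in\Omega_j$, the variable $m_v^t$ does not depend on $\tau_j$, so
$$\partial_Ix_u^{t+1}=\sum_{j\in I}\sum_{v\in\Omega_j}W_{uv}(\partial_{I\setminus\{j\}}m_v^t)(\tau^i)+\sum_{j\notin I\cup\{i\}}X_j,$$
where $X_j=\tau_j\sum_{v\in\Omega_j}W_{uv}(\partial_Im_v^t)(\tau^i)$.

The first sum has the required size by Lemma A.3(a). For the second, apply Lemma A.4 with $J=I\cup\{i\}$ and $\varepsilon=N^{-(|I|+1)/2}$. Condition 1 follows from the induction hypothesis and Lemma A.3(a). Condition 3 holds because $m_v^t(\tau^i)$ involves no tap at $i$, so that $\mathbb E_{ij}X_j=0$. ∎

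**Lemma A.6.** Let $h$ be a smooth family.

(a) For $v\in\Omega_j$, we have $e_v:=\mathbb E_jh_v(\mathbf 1)-\langle h_v\rangle\prec N^{-1/2}$.

(b) If deterministic weights satisfy $\sum_{v\in\Omega_j}|\nu_v|\le\Lambda/N$ for all $j$, then
$$\sum_v\nu_v\big(h_v(\mathbf 1)-\langle h_v\rangle\big)\prec N^{-1/2}.$$

*Proof.* We first show that (a) implies (b) at the same $t$. By (15), Lemma A.4 applies with $J=\emptyset$ and $\varepsilon=1/N$ to
$$X_j(\tau)=(1-\mathbb E_j)\sum_{v\in\Omega_j}\nu_vh_v(\tau).$$
The quantity in (b) equals $\sum_jX_j(\mathbf 1)+\sum_v\nu_ve_v$, and both terms are $\prec N^{-1/2}$.

We prove (a) by induction on $t$. For $t=0$ we have $e_v=0$. Let $t\ge1$.

*Nonempty $\alpha$.* If $j\in\operatorname{ch}(\alpha)$, then $\partial^\alpha e_v=0$. Otherwise choose $\ell\in\operatorname{ch}(\alpha)$. Since $h_v(\mathbf 1^\ell)$ involves no tap at $\ell$,
$$\partial^\alpha e_v=\partial^\alpha\mathbb E_j\big(h_v(\mathbf 1)-h_v(\mathbf 1^\ell)\big).$$
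The required bound follows from (16), because $\kappa_{\{j,\ell\}}(\alpha)=\kappa(\alpha)$.

*Empty $\alpha$.* We have $e_v\prec1$ and $\|w_a\|_p\le CN^{-1/2}$. Scaling boundedly many weights therefore changes $e_v$ by $O(N^{-1/2})$ in every $L^p$, and we may take $\lambda=\mathbf 1$.

Put $\xi_{v'}=(m_{v'}^0,\dots,m_{v'}^{t-1})(\mathbf 1^j)$. Then
$$x_v^{\le t}(\mathbf 1)=\sum_aw_a\xi_{v_a},$$
where the sum is over the taps covering $v$, and $v_a$ is the partner of $v$. The vectors $\xi_{v_a}$ do not depend on the variables at $j$ and have bounded moments.

Inside $\mathbb E_j$, replace these weights one at a time by independent Gaussians with the same variances. By the Marcinkiewicz–Zygmund and Minkowski inequalities, every intermediate sum has $L^p$ norm at most $C(\sum_a\sigma_a^2\|\xi_{v_a}\|_p^2)^{1/2}\le C$. Taylor expansion to third order then bounds the total replacement error in $L^p$ by
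$$C\sum_a\sigma_a^3\le CN^{-1/2}.$$
After replacement, the sum is conditionally Gaussian with covariance $\hat\Sigma=\sum_{v'}S_{vv'}\xi_{v'}\xi_{v'}^\top$, and it is independent of $\theta_v$.

Let $\Sigma$ be the covariance of $Z_v^{\le t}$. Use (16) to replace $\mathbf 1^j$ by $\mathbf 1$ in $\hat\Sigma$, and then use (b) at time $t-1$ with $\nu_{v'}=S_{vv'}$. This gives $\|\hat\Sigma-\Sigma\|_p\le CN^{-1/2}$ for every $p$.

Finally, interpolate linearly between the two covariances. The derivative of the Gaussian expectation of $h_v$ is $\frac12\operatorname{tr}[(\hat\Sigma-\Sigma)\,\mathbb E\nabla^2h_v]$, also for singular covariances. It is bounded by $C(1+|\hat\Sigma|)^C|\hat\Sigma-\Sigma|$. Hölder's inequality gives $\|e_v\|_p\le CN^{-1/2}$. ∎

**Lemma A.7.** For every site $u$ and every smooth family $h$,
$$(Wm^t(\mathbf 1))_u-x_u^{t+1}(\mathbf 1)-\sum_{r=1}^tb_u^{t,r}m_u^{r-1}(\mathbf 1)\prec N^{-1/2},\tag{17}$$
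$$\sum_vW_{uv}^2h_v(\mathbf 1)-\sum_vS_{uv}\langle h_v\rangle\prec N^{-1/2}.\tag{18}$$

*Proof.* Let $u\in\Omega_i$. For $j\ne i$, put
$$\Gamma_j(\tau)=\sum_{v\in\Omega_j}W_{uv}\big(m_v^t(\tau)-m_v^t(\tau^i)\big).$$
Then $(Wm^t(\mathbf 1))_u-x_u^{t+1}(\mathbf 1)=\sum_{j\ne i}\Gamma_j(\mathbf 1)$. By (16) and Lemma A.3(a), Lemma A.4 applies to $(1-\mathbb E_{ij})\Gamma_j$ with $J=\{i\}$ and $\varepsilon=1/N$. The sum of these centered terms is $\prec N^{-1/2}$. It remains to compute $\mathbb E_{ij}\Gamma_j(\mathbf 1)$.

For $v\in\Omega_j$, equation (14) gives $x_v^r(\mathbf 1)-x_v^r(\mathbf 1^i)=\eta_v^r+\rho_v^r$, where
$$\eta_v^r=\sum_{u'\in\Omega_i}W_{vu'}m_{u'}^{r-1}(\mathbf 1^j),\qquad\rho_v^r=\sum_{v'\notin\Omega_i\cup\Omega_j}W_{vv'}\big(m_{v'}^{r-1}(\mathbf 1^j)-m_{v'}^{r-1}(\mathbf 1^{ij})\big).$$
Here $\mathbf 1^{ij}=(\mathbf 1^i)^j$. By (16), $\eta_v^r+\rho_v^r\prec_{\{i,j\}}N^{-1/2}$. Let $\dot m^r$ denote the smooth family $\partial_{z^r}f_t$. Lemma A.2(c) gives
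$$m_v^t(\mathbf 1)-m_v^t(\mathbf 1^i)=\sum_{r=1}^t\dot m_v^r(\mathbf 1^i)(\eta_v^r+\rho_v^r)+R_v,\qquad R_v\prec_{\{i,j\}}N^{-1}.$$
None of $\dot m_v^r(\mathbf 1^i)$, $\rho_v^r$ and $m_{u'}^{r-1}(\mathbf 1^j)$ involves a tap between $i$ and $j$. After multiplication by $W_{uv}$, the $\rho$ terms therefore vanish under $\mathbb E_{ij}$, and Lemma 4.7 evaluates the $\eta$ terms:
$$\mathbb E_{ij}\Gamma_j(\mathbf 1)=\sum_{r=1}^tm_u^{r-1}(\mathbf 1^j)\sum_{v\in\Omega_j}S_{uv}\dot m_v^r(\mathbf 1^i)+\mathbb E_{ij}\sum_{v\in\Omega_j}W_{uv}R_v.$$
The last term is $\prec_{\{i,j\}}N^{-3/2}$ by Lemma A.3(a). By (16) and (A2), replacing $\mathbf 1^i$ and $\mathbf 1^j$ by $\mathbf 1$ in the first term makes an error of the same order. Sum over $j$ using Lemma A.2(d). Up to an error $\prec N^{-1/2}$, the result is
$$\sum_{r=1}^tm_u^{r-1}(\mathbf 1)\sum_vS_{uv}\dot m_v^r(\mathbf 1).$$
Lemma A.6(b) replaces the inner sum by $b_u^{t,r}$, which proves (17).

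For (18), first replace $h_v(\mathbf 1)$ by $h_v(\mathbf 1^i)$. The error is $\prec N^{-1/2}$, by (16) and Lemmas A.3(a) and A.2(d). Next apply Lemma A.4, with $J=\{i\}$ and $\varepsilon=1/N$, to
$$X_j(\tau)=\sum_{v\in\Omega_j}(W_{uv}^2-S_{uv})h_v(\tau^i).$$
This replaces $W_{uv}^2$ by $S_{uv}$. Restore $h_v(\mathbf 1)$ by (16) and Lemma A.2(d), and conclude by Lemma A.6(b). ∎

### A.5 Proof of Theorem 4.2

Put $\tilde y_u^t=\Upsilon_u^t(\theta_u,x_u^{\le t}(\mathbf 1))$. By (13) and (14), $F_t(\theta,\tilde y^{\le t})=m^t(\mathbf 1)$. By (15), $\tilde y_u^t\prec1$. We claim that
$$y_u^t-\tilde y_u^t\prec N^{-1/2}\quad\text{for all }u\text{ and }t\le T.\tag{19}$$
Assume this up to time $t$, and write
$$y^{t+1}-\tilde y^{t+1}=W\big[F_t(\theta,y^{\le t})-F_t(\theta,\tilde y^{\le t})\big]+\big[Wm^t(\mathbf 1)-\tilde y^{t+1}\big].$$
The first term is $\prec N^{-1/2}$ at every site, by Lemmas A.2(c) and A.3(b). The second is the left side of (17). This proves (19).

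By Lemma A.2(c), replacing $y$ by $\tilde y$ in $\psi_u$ makes an error $O(N^{-1/2})$ in every $L^p$. Now apply Lemma A.6 to $h_u=\psi_u(\theta,\Upsilon_u^{\le T})$. Part (b), with $\nu_u=1/|\Omega|$, bounds the first term of (5). Part (a) bounds the second.

With data-driven coefficients, the $\bar c_u^t$ are uniformly bounded by induction. Construct the cavity iteration with $c$ frozen at $\bar c$, and add $c_u^t-\bar c_u^t\prec N^{-1/2}$ to the induction (19). The step for $y$ is unchanged. For $c$, write
$$c^{t+1}-\bar c^{t+1}=Q_t\big[\Phi_t(\theta,y,c)-\Phi_t(\theta,\tilde y,\bar c)\big]+\big[Q_t\Phi_t(\theta,\tilde y,\bar c)-\bar c^{t+1}\big].$$
If $Q_t=W\circ W$, Lemmas A.3(a) and A.2(d) bound the first term, and (18) bounds the second. If $Q_t$ is deterministic, use the triangle inequality and Lemma A.6(b). ∎

## B Lipschitz nonlinearities

### B.1 Stability of state evolution

We use the following fact. If $M$ is a square-integrable function of $\theta_v$ and a subfamily of $Z_v$, then its projection on the span of all of $Z_v$ equals its projection on the span of that subfamily. Indeed, the Gaussian residuals are centered and independent of $M$.

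**Lemma B.1.** In Definition 4.1, for any finitely many real numbers $e_t$,
$$\sum_u\mathbb E\Big(\sum_te_tY_u^{t+1}\Big)^2\le4\Lambda\sum_u\mathbb E\Big(\sum_te_tM_u^t\Big)^2.$$

*Proof.* Put $M_v=\sum_te_tM_v^t$ and $d_v^r=\sum_te_td_v^{t,r}$, with $d_v^{t,r}=0$ for $r>t$. The Gaussian parts in (4) have total second moment $\sum_{u,v}S_{uv}\mathbb EM_v^2\le\Lambda\sum_v\mathbb EM_v^2$. For the memory parts, the Cauchy–Schwarz inequality and (4) give
$$\sum_u\mathbb E\Big(\sum_vS_{uv}\sum_rd_v^rM_u^{r-1}\Big)^2\le\Lambda\sum_{u,v}S_{uv}\,\mathbb E\Big(\sum_rd_v^rM_u^{r-1}\Big)^2=\Lambda\sum_v\mathbb E\Big(\sum_rd_v^rZ_v^r\Big)^2.$$
By the fact above, $\sum_rd_v^rZ_v^r$ is a projection of $M_v$. The right side is thus at most $\Lambda\sum_v\mathbb EM_v^2$. ∎

### B.2 Proof of Theorem 4.3

Write $|y|_\Omega^2=|\Omega|^{-1}\sum_uy_u^2$.

*Order $\mathfrak p=2$.* Convolve $F$ and $\psi$ in $y$ with a smooth probability density supported in a ball of radius $\eta\le1$. The resulting families $F^\eta,\psi^\eta$ are smooth, and
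$$|F-F^\eta|\le\Lambda\eta,\qquad|\psi-\psi^\eta|\le C\eta(1+|\theta|+|y|).$$
On the event $\|W\|_{\rm op}\le K$, induction gives
$$|y^t-y^{\eta,t}|_\Omega\le C\eta,\qquad|y^t|_\Omega\le C\,|(1+|\theta|)^\Lambda|_\Omega.\tag{20}$$

To compare the two state evolutions, run the iterations one after the other as a single iteration of length $2T$. By the projection fact, its state evolution is a coupling of the two separate ones. Lemma B.1 and induction give
$$|\Omega|^{-1}\sum_u\mathbb E(Y_u^t-Y_u^{\eta,t})^2\le C\eta^2,\qquad|\Omega|^{-1}\sum_u\mathbb E(Y_u^t)^2\le C.$$
By the Cauchy–Schwarz inequality, mollification changes $|\Omega|^{-1}\sum_u\Delta_u$ by at most $C\eta\,|(1+|\theta|)^{\Lambda+1}|_\Omega$ on the same event. The constant does not depend on $\eta$. Apply Theorem 4.2 to the mollified iteration, let $N\to\infty$, and then let $\eta\to0$.

*Any order, with bounded channel sizes.* Multiply $\psi$ by a Lipschitz cutoff in $|\theta|+|y|$. The previous case applies to the product. To remove the cutoff, it suffices to bound all moments of $Y_u^t$, and all moments of $y_u^t$ on the event $\|W\|_{\rm op}\le K$.

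Suppose that $M_v^t$ is a Lipschitz function of $Z_v$. Gaussian integration by parts on the range of the covariance gives a regression vector whose norm is at most the Lipschitz constant. By induction, the $b_u^{t,r}$, the Lipschitz constants and the covariances are uniformly bounded. Hence so are the moments of $Y_u^t$.

For $y$, fix a channel $i$. Let $W'$ be $W$ with the taps at $i$ removed, and let $y'$ be the corresponding iteration. Let $F'_t$ equal $F_t(\theta,y'^{\le t})$ outside $\Omega_i$ and zero on $\Omega_i$. With unnormalized Euclidean norms, put
$$\delta_t=|(y^t-y'^t)_{\Omega\setminus\Omega_i}|+|y^t_{\Omega_i}|.$$
The vector $WF_t'$ agrees with $y'^{t+1}$ outside $\Omega_i$. On the event $\|W\|_{\rm op}\le K$ we therefore have
$$\delta_{t+1}\le C\sum_{s\le t}\delta_s+C\sum_{u\in\Omega_i}(1+|\theta_u|)^\Lambda+|(WF_t')_{\Omega_i}|.$$
Since $F_t'$ is independent of the taps at $i$, the conditional $L^p$ norm of the last term is at most $CN^{-1/2}|F_t'|\le C|F_t'|_\Omega$. By (20), this has bounded moments on the larger event $\|W'\|_{\rm op}\le K$. Induction bounds the moments of $\delta_t$, and hence those of $y_u^t$.

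*The operator norm.* We use the following bound [Vershynin, 2018, Theorem 4.4.5]. A $D\times P$ matrix with independent centered entries of sub-Gaussian norm at most $\sigma$ has operator norm at most $C\sigma(\sqrt D+\sqrt P+s)$, with probability at least $1-2e^{-s^2}$. This handles dense layers.

An MCC layer on a $d$-dimensional torus is block diagonal in the Fourier basis. Its norm is at most $\sup_{\vartheta\in[0,2\pi]^d}\|\hat W(\vartheta)\|_{\rm op}$, where
$$\hat W(\vartheta)_{ij}=\sum_{s\in\mathcal K}w_{ijs}e^{\mathrm i s\cdot\vartheta}.$$
The real and imaginary parts each have independent centered entries of sub-Gaussian norm $O(P^{-1/2})$. After a translation of $\mathcal K$, the degree of $\hat W$ in each variable is less than $k$. Bernstein's inequality for trigonometric polynomials shows that the supremum is at most twice the maximum over a grid of mesh $1/(2dk)$. This grid has $(Cdk)^d=e^{O(N)}$ points. A union bound with $s=C'\sqrt N$ completes the proof. ∎

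## C Multi-layer AMP and Vector AMP

### C.1 Proof of Corollary 4.4

Write (1) and (2) in the form (3), with each $F_t$ supported on one layer. The outgoing vector is $h^{(l)}$ or $\hat h_t^{(l)}$ on layer $l$, or $g_t^{(l)}$ on layer $l-1$. Only the intended neighboring layer uses the resulting product. These $F_t$ are smooth in case (a) and Lipschitz in case (b). It remains to identify (4).

The variance profile of $W^{(l)}$ has row sums $1$ and column sums $\beta_l$. By induction, the law in (4) depends only on the layer of the site. Gaussians created by vectors sent from different layers are uncorrelated, and hence independent. The other covariances are those in (6).

The memory term at a receiving layer contains only vectors previously sent by that layer. We compute it in the order of the algorithm, using the projection fact of Appendix B.1.

- The variable $\bar h^{(l)}$ depends on no Gaussian coming from layer $l-1$. So $W^{(l)}h^{(l)}$ has no memory term. The same holds for $W^{(l)}\hat h_1^{(l)}$.
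- Among the Gaussians coming from layer $l-1$, the variable $\bar{\hat h}{}_{t+1}^{(l)}$ depends only on the one in $\bar B_t^{(l)}$. The memory term is $V_{t+1}^{(l)}\bar g_t^{(l)}$, which (2) subtracts.
- Among the Gaussians coming from layer $l$, the variable $\bar g_t^{(l)}$ depends only on $\bar z^{(l)}$ and $\bar\omega_t^{(l)}$. The memory term is $\hat m_t^{(l)}\bar h^{(l)}-A_t^{(l)}\bar{\hat h}{}_t^{(l)}$, and (2) cancels its second part.

This gives (6) and (7). The corollary follows from Theorems 4.2 and 4.3, with $\psi_u=0$ outside the relevant layer. ∎

### C.2 Proof of Corollary 4.6

Multiplication by $\mathbf W_l$ amounts to restricting to layers $l-1$ and $l$, multiplying by $W$, and restricting again. If the $\chi_t$ are polynomials, the iteration therefore has the form (3) with Lipschitz maps. As in Appendix C.1, its state evolution depends on the matrices only through the $\beta_l$. Theorem 4.3 gives a common limit for the convolutional and dense Gaussian networks.

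For continuous $\chi_t$, choose $K$ that bounds the operator norm in both networks with probability tending to one. Approximate each $\chi_t$ within $\eta$ on $[-K,K]$ by a polynomial. The induction behind (20) shows that the iterates change by at most $C\eta\,|(1+|\theta|)^\Lambda|_\Omega$ in the norm $|\cdot|_\Omega$, with $C$ independent of $\eta$. The empirical averages thus change by $\eta\,O_{\mathbb P}(1)$, uniformly in $\eta$. The polynomial limits are therefore Cauchy as $\eta\to0$, and the averages in both networks converge to their limit.

For the traces, adjoin independent uniform signs $s_u$ to $\theta_u$, and apply the result just proved to $|\Omega|^{-1}s^\top\chi_t(\mathbf W_{l_t})s$. Given $W$, this variable has mean $|\Omega|^{-1}\operatorname{tr}\chi_t(\mathbf W_{l_t})$ and variance at most $2\|\chi_t(\mathbf W_{l_t})\|_{\rm op}^2/|\Omega|$. The normalized trace therefore has the same limit. ∎
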